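\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vp}{\varepsilon}

\begin{document}

\title{THE EXTENSION PROBLEM FOR POSITIVE MAPS ON INCLUSIONS OF
$C^*$-ALGEBRAS AND OPERATOR SYSTEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the inclusions of $C^*$-algebras for which Arveson's extension
theorem remains true for positive maps. They are exactly those which admit a
weak expectation. The same condition decides whether contractions extend, and
whether entangled elements remain entangled in the larger algebra. We also
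obtain a corresponding theorem for operator systems.
\end{abstract}

\noindent 2020 Mathematics Subject Classification: 46L05, 46L07, 46L10, 81P40

\section{Introduction}\label{sec1}

A pair $\cl A\subseteq\cl B$ of $C^*$-algebras, or of operator systems, with a
common unit will be said to have the {\it positive extension property} (PEP)
if every positive linear map of $\cl A$ into a matrix algebra is the
restriction of a positive map on $\cl B$. Positive functionals always extend,
by Krein's theorem, and so do completely positive maps, by Arveson's,
\cite{A}. St\o rmer, \cite{St}, showed that the PEP holds when $\cl A$ is a
nuclear $C^*$-algebra. On the other hand, Robertson, \cite{R}, and Robertson
and Smith, \cite{RS}, found positive maps on $C^*_r(\bb F_2)$ which do not
extend. The problem has recently reappeared in a dual form. Musat and R\o rdam,
\cite{MR}, asked whether an entangled element of a tensor product can become
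separable when a factor is enlarged. Mikl\'os, \cite{M}, connected this to the
extension problem and showed that it can, for the inclusion
$C^*_r(G)\subseteq B(\ell^2(G))$ when $G$ contains $\bb F_2$. These examples
rest on special features of free groups, and they leave open the problem of
deciding which inclusions have the PEP.

There is an evident sufficient condition. A {\it weak expectation} is a unital
completely positive map
\begin{equation}\label{eq1.1}
E\colon\ \cl B\to\cl A^{**},\qquad E(a)=a\quad(a\in\cl A),
\end{equation}
and composition with $E$ extends every positive map. Our main result
(Theorem~\ref{thm4.1}) is that, for any inclusion of $C^*$-algebras, this
condition is also necessary. Inclusions with a weak expectation are the
relatively weakly injective ones of Kirchberg, \cite{Kir}. Weak expectations
have previously been characterized by maximal tensor products,
\cite{L,Kir}, by decomposable norms (Haagerup; see Chapter~23 of \cite{Pi}),
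and, when $\cl B=B(H)$, by Riesz interpolation at all matrix levels,
\cite{Kav}. The case $\cl B=B(H)$ of our problem is closely related to
Question~9.1 of \cite{M}, but we make no assumption on $\cl B$.

The method is to construct a positive projection of $\cl B^{**}$ onto
$\cl A^{**}$, after which Tomiyama's theorem supplies complete positivity. By
compactness, such a projection exists if certain finite systems of linear
equations which have positive solutions in $\cl B^{**}$ also have them in
$\cl A^{**}$. The second section recalls the duality between positive maps and
separable elements. In the third we encode any such system as the separability
of one element. The coefficients of this element must involve only the data
of the system, while each of its separable decompositions must contain a
solution. The encoding uses an auxiliary matrix algebra, which has to be found
inside $\cl A^{**}$ before the system is given. It is therefore essential that
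its size should not depend on the system, and we show that $M_6$ is always
enough (Theorem~\ref{thm3.3}). The fourth section contains the main theorem,
applications to von Neumann algebras and crossed products, and the version for
operator systems (Theorem~\ref{thm4.4}). In the last section we record a
geometric consequence of the encoding and indicate the limits of our results.

\section{Preliminaries}\label{sec2}

An operator system $\cl S$ is a norm closed unital self-adjoint subspace of a
$C^*$-algebra $\cl C$, and all inclusions are unital. We identify
$\cl S^{**}$ with the $w^*$-closure of $\cl S$ in $\cl C^{**}$, so that
$M_k(\cl S)^{**}=M_k(\cl S^{**})$. A bounded map $\theta\colon\cl S\to B(K)$
has a unique $w^*$-continuous extension $\bar\theta$ to $\cl S^{**}$, of the
same norm. If $\theta$ is positive then so is $\bar\theta$, because positive
functionals on $\cl S$ extend to positive functionals on $\cl C$.

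We use the following standard facts, for which \cite{BO,Pa} are references. A
positive map $\theta$ on an operator system satisfies
$\|\theta\|\le2\|\theta(1)\|$. A unital map on a $C^*$-algebra is positive if
and only if it is contractive. A contractive projection of a $C^*$-algebra
onto a $C^*$-subalgebra is completely positive (Tomiyama's theorem, \cite{T}),
and is called a conditional expectation.

Let $\Sep_n(\cl S)$ be the norm closed convex cone in $\cl S\otimes M_n$
generated by the tensors $s\otimes b$ with $s,b\ge0$. Its elements are called
{\it separable}. For a $w^*$-closed operator system $\cl M$ this cone has an
integral description. Let $\bb P_n$ be the compact set of rank one projections
in $M_n$, with coordinate functions $p_{st}$. For a positive linear map
$F\colon C(\bb P_n)\to\cl M$ put
\begin{equation}\label{eq2.1}
X_F=\sum_{s,t}F(p_{st})\otimes e_{st}.
\end{equation}
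These elements form a convex cone, which contains the positive elementary
tensors (use point evaluations) and lies in $\Sep_n(\cl M)$ (use partitions of
unity). Since $F(1)=(I\otimes\Tr)(X_F)$, a bounded net of elements $X_F$ comes
from a bounded net of maps $F$, and the latter has a point-$w^*$ cluster
point. By the Krein--Smulian theorem the cone is $w^*$-closed. Thus
$\Sep_n(\cl M)$ is $w^*$-closed and consists exactly of the elements
(\ref{eq2.1}).

The first assertion of the next lemma is a form of the familiar duality between
positive maps and separable elements; compare \cite{St} and Section~7 of
\cite{M}.

\begin{lem}\label{lem2.1}
A pair $\cl S\subseteq\cl T$ of operator systems has the PEP if and only if
\begin{equation}\label{eq2.2}
\Sep_n(\cl T)\cap(\cl S\otimes M_n)=\Sep_n(\cl S),\qquad n\ge1.
\end{equation}
In this case $\cl S^{**}\subseteq\cl T^{**}$ also has the PEP.
\end{lem}

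\begin{proof}
The formula $\phi_\theta(s\otimes b)=\Tr(\theta(s)b)$ matches linear maps
$\theta\colon\cl S\to M_n$ with functionals on $\cl S\otimes M_n$, and
$\theta$ is positive exactly when $\phi_\theta\ge0$ on $\Sep_n(\cl S)$.

Assume the PEP, and let $X\in\cl S\otimes M_n$ be self-adjoint and not in
$\Sep_n(\cl S)$. By the Hahn--Banach theorem $\phi_\theta(X)<0$ for some
positive $\theta$. If $\psi$ is a positive extension of $\theta$, then
$\phi_\psi$ shows that $X\notin\Sep_n(\cl T)$. This proves (\ref{eq2.2}). Since
$\Sep_n(\cl S^{**})$ is $w^*$-closed, a self-adjoint element outside it is
separated from it by some $\phi_{\bar\theta}$ with $\theta$ positive on
$\cl S$. Using $\bar\psi$, we obtain (\ref{eq2.2}) for the biduals as well.

It remains to deduce the PEP from (\ref{eq2.2}). For self-adjoint contractions
$t$ and $b$,
\[
2(1\otimes1+t\otimes b)=(1+t)\otimes(1+b)+(1-t)\otimes(1-b),
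\]
so $1\otimes1$ is an order unit for the cone $\Sep_n(\cl T)$. If $\theta$ is
positive on $\cl S$, then (\ref{eq2.2}) and Krein's theorem give an extension of
$\phi_\theta$ which is non-negative on $\Sep_n(\cl T)$. The corresponding map
is a positive extension of $\theta$.
\end{proof}

\section{Encoding linear systems by separable elements}\label{sec3}

Let $Y=Y_1\times\dots\times Y_m$ be a product of finite sets. We write
$\cl F_1$ and $\cl F_2$ for the linear spans of the complex functions on $Y$
which depend on at most one, respectively at most two, coordinates. A subset
of $Y$ will be called {\it linearly defined} if it is the common zero set of a
family in $\cl F_1$. An equation between a function of one coordinate and a
function of another, with values in any finite set, is a condition of this
kind.

Our first lemma hides a point $j$ of a finite set in such a way that pairs of
coordinates disclose only prescribed information about it. The use of random
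permutations and additive masks for this purpose is borrowed from the theory
of zero-knowledge proofs, \cite{DFKNS,Kil}.

\begin{lem}\label{lem3.1}
Let $J$ be a non-empty finite set, and let $\cl R$ be a family of subsets of
$J$ with $J\in\cl R$. There exist a linearly defined subset $\Omega$ of a
product of finite sets, a map $d\colon\Omega\to J$, and probability measures
$\kappa_j$ on $d^{-1}(j)$, $j\in J$, such that
\begin{itemize}
\item[(i)] for $R\in\cl R$, the function $1_R\circ d$ is the restriction of an
element of $\cl F_2$;
\item[(ii)] for $g\in\cl F_2$, the function $j\mapsto\int g\,d\kappa_j$ lies in
$\operatorname{span}\{1_R\colon R\in\cl R\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $L$ be the additive group of families $C=(C_R)_{R\in\cl R}$ of functions
$C_R\colon J\to\bb Z_2$, and let $f=(1_R)_{R\in\cl R}\in L$. The group $\Pi$ of
permutations of $J$ acts on $L$ by $(\pi C)_R=C_R\circ\pi^{-1}$. Let $\Omega$
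be the set of all tuples with coordinates
\begin{gather*}
y_0=x,\qquad y_1=(\sigma,C),\qquad y_2=(\pi,C),\qquad y_3=(\pi,D),\\
y_R=\big((\pi C)_R,(\pi D)_R\big)\quad(R\in\cl R),
\end{gather*}
where $x\in J$, $\pi,\sigma\in\Pi$, $C\in L$, and $D=C+\sigma f$. It is cut out
of the product by the following conditions: $y_1$ and $y_2$ have the same
second entry; $y_2$ and $y_3$ have the same first entry; the second entry of
$y_3$ is a given function of $y_1$; and the two entries of $y_R$ are given
functions of $y_2$ and of $y_3$ respectively. Thus $\Omega$ is linearly
defined.

Put $d=(\pi\sigma)^{-1}(x)$. The sum of the entries of $y_R$ is the indicator
of $\pi\sigma(R)$, whose value at $y_0$ is $1_R(d)$. This proves (i).

Define $\kappa_j$ by choosing $\pi,\sigma,C$ uniformly and independently and
setting $x=\pi\sigma(j)$. Only $y_0$ involves $j$, so for (ii) we need only
examine the pairs of coordinates which include $y_0$. The point $x$ is uniform
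given $(\sigma,C)$, and also given $(\pi,C)$. It is uniform given $(\pi,D)$ as
well, because $\pi,\sigma,D$ are again uniform and independent. Hence the laws
of $(y_0,y_1)$, $(y_0,y_2)$ and $(y_0,y_3)$ do not depend on $j$. Finally,
$\tau=\pi\sigma$ and $A=(\pi C)_R$ are uniform and independent, and
\[
(y_0,y_R)=\big(\tau(j),(A,A+1_{\tau(R)})\big).
\]
If $j$ and $j'$ are both in $R$, or both outside it, then multiplying $\tau$ on
the right by the transposition $(j\ j')$ shows that they give the same law. The
expectation of any function of $(y_0,y_R)$ is therefore a linear combination of
$1_J(j)$ and $1_R(j)$.
\end{proof}

We next realize a linearly defined set by the product vectors in a subspace of
$\bb C^6\otimes\bb C^n$. The coordinates of $\bb C^6$ are numbered $0,\dots,5$,
and vectors are regarded as columns.

\begin{lem}\label{lem3.2}
Let $\Omega\subseteq Y_1\times\dots\times Y_m$ be non-empty and linearly
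defined. There exist an integer $n$, a finite set $\Sigma$, a surjection
$q\colon\Sigma\to\Omega$, vectors $v_z\in\bb C^6$ with $(v_z)_0=1$, and
non-zero, pairwise non-proportional vectors $w_z\in\bb C^n$, $z\in\Sigma$, such
that
\begin{itemize}
\item[(i)] if $v\otimes w$ lies in
$V=\operatorname{span}\{v_z\otimes w_z\colon z\in\Sigma\}$ and $v_0\ne0$, then
$w$ is a multiple of some $w_z$;
\item[(ii)] for each $g\in\cl F_2$ there is a $K\in M_n$ with
$w_z^*Kw_z=g(q(z))$ for all $z\in\Sigma$;
\item[(iii)] each matrix entry of the average of $v_zv_z^*\otimes w_zw_z^*$
over $z\in q^{-1}(\omega)$ is, as a function of $\omega\in\Omega$, the
restriction of an element of $\cl F_2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $U_k$ denote the group of $k$th roots of unity. Choose distinct primes
$p_r\ge|Y_r|$, with product $Q$, and regard $Y_r$ as a subset of $U_{p_r}$.
Functions on $Y_r$ may be extended by zero, and the indicator of
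$U_{p_r}\setminus Y_r$ depends on one coordinate, so we may assume that
$Y_r=U_{p_r}$. We identify $U_Q$ with $\prod_rU_{p_r}$ by the isomorphism
$\omega\mapsto(\omega^{Q/p_r})_r$. If
\[
T=\bigcup_r(Q/p_r)\bb Z_Q\subseteq\bb Z_Q,
\]
then
\begin{equation}\label{eq3.1}
\cl F_1=\operatorname{span}\{\omega^t\colon t\in T\},\qquad
\cl F_2=\operatorname{span}\{\omega^{t-t'}\colon t,t'\in T\}.
\end{equation}

Let $\vp_1,\dots,\vp_5$ be the standard generators of $\bb Z_Q^5$, and put
$\vp_0=0$. Let $\Lambda\subseteq\bb Z_Q^5$ consist of the points with at most
one coordinate outside $T$. It is the union of the lines
$\lambda+\bb Z_Q\vp_a$, for $\lambda\in T^5$ and $1\le a\le5$. Let
$n=|\Lambda|$. For $z\in U_Q^5$, define, in multi-index notation,
\begin{equation}\label{eq3.2}
q(z)=z_1z_2z_3z_4z_5,\qquad v_z=(1,z_1,\dots,z_5),\qquad
w_z=(z^\lambda)_{\lambda\in\Lambda},
\end{equation}
and let $\Sigma=q^{-1}(\Omega)$. Since $\Lambda$ contains $\vp_0,\dots,\vp_5$,
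distinct points $z$ give non-proportional vectors $w_z$. For $t\in T$ we write
$\hat t=(t,t,t,t,t)\in\Lambda$, so that $(w_z)_{\hat t}=q(z)^t$. Together with
(\ref{eq3.1}), this proves (ii).

To prove (i), we may assume that $v_0=1$ and $w\ne0$. Every $\xi\in V$ satisfies
$\xi_{a,\lambda}=\xi_{0,\lambda+\vp_a}$ whenever $\lambda$ and $\lambda+\vp_a$
are in $\Lambda$. Applying this to $v\otimes w$ gives
\begin{equation}\label{eq3.3}
w_{\lambda+k\vp_a}=v_a^k\,w_\lambda,\qquad \lambda\in T^5,\quad 1\le a\le5,
\quad k\ge1.
\end{equation}
Hence $w_\lambda\ne0$ for some $\lambda\in T^5$, and the choice $k=Q$ shows that
$z=(v_1,\dots,v_5)$ lies in $U_Q^5$. By (\ref{eq3.3}),
$z^{-\lambda}w_\lambda$ is constant on each of our lines. Any two points of
$T^5$ are joined by a chain of these lines, so $w=cw_z$ with $c\ne0$. If
$\sum_{t\in T}c_t\omega^t$ vanishes on $\Omega$, then
$\sum_tc_t\xi_{0,\hat t}=0$ for all $\xi\in V$, and so $\sum_tc_tq(z)^t=0$. As
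$\Omega$ is linearly defined, $q(z)\in\Omega$, which proves (i).

An entry of $v_zv_z^*\otimes w_zw_z^*$ has the form $z^{\mu-\mu'}$, where
$\mu,\mu'\in\Lambda+\{\vp_0,\dots,\vp_5\}$. Each of $\mu$ and $\mu'$ has at most
two coordinates outside $T$. There are five coordinates, so $\mu_a$ and
$\mu'_a$ both lie in $T$ for some $a$. The set $q^{-1}(\omega)$ is a coset of
$\ker q$, and the annihilator of $\ker q$ consists of the constant vectors in
$\bb Z_Q^5$. The average of $z^{\mu-\mu'}$ over this coset is therefore zero,
unless $\mu-\mu'$ is constant, when it is $\omega^{\mu_a-\mu'_a}$. Now (iii)
follows from (\ref{eq3.1}).
\end{proof}

We can now prove the result on which the rest of the paper depends. The first
half of the proof is an operator valued form of P.~Horodecki's range criterion,
\cite{H}. The second is a compactness argument of the type introduced by
Lindenstrauss, \cite{Li}.

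\begin{thm}\label{thm3.3}
Let $\cl M\subseteq\cl N$ be $w^*$-closed operator systems in a von Neumann
algebra. If $M_6(\cl M)\subseteq M_6(\cl N)$ has the PEP, then there is a
positive linear projection of $\cl N$ onto $\cl M$.
\end{thm}

\begin{proof}
Let $\{e_j\}_{j\in J}$ be a finite family in $\cl N^+$ with sum $1$, and let
$\cl R$ be the family of those $R\subseteq J$ for which
$\sum_{j\in R}e_j\in\cl M$. We first show that there are elements
$e'_j\in\cl M^+$ satisfying
\begin{equation}\label{eq3.4}
\sum_{j\in R}e'_j=\sum_{j\in R}e_j,\qquad R\in\cl R.
\end{equation}
Apply Lemma~\ref{lem3.1} to $(J,\cl R)$, and Lemma~\ref{lem3.2} to the resulting
set $\Omega$. Let $\mu_j$ be the probability measure on $\Sigma$ obtained by
choosing $\omega$ according to $\kappa_j$ and then $z$ uniformly in
$q^{-1}(\omega)$. Define
\begin{equation}\label{eq3.5}
\rho_j=\sum_{z\in\Sigma}\mu_j(z)\,v_zv_z^*\otimes w_zw_z^*,\qquad
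X=\sum_{j\in J}e_j\otimes\rho_j\in\cl N\otimes M_6\otimes M_n.
\end{equation}
Then $X\in\Sep_n(M_6(\cl N))$. By Lemma~\ref{lem3.2}~(iii) and
Lemma~\ref{lem3.1}~(ii), each entry of $\rho_j$ is, as a function of $j$, a
linear combination of the $1_R$, $R\in\cl R$. All the entries of $X$ therefore
lie in $\cl M$. By Lemma~\ref{lem2.1} and (\ref{eq2.1}), $X=X_F$ for a positive
map $F\colon C(\bb P_n)\to M_6(\cl M)$. Let
$F_{00}\colon C(\bb P_n)\to\cl M$ be its $(0,0)$ entry, and let
$P_z\in\bb P_n$ be the projection onto $\bb Cw_z$.

Fix a state $\phi$ on $\cl N$. The positive map
$(\phi\otimes I)F\colon C(\bb P_n)\to M_6$ is integration against
$h(p)\,d\nu(p)$, for a finite positive measure $\nu$ and a bounded Borel
function $h\colon\bb P_n\to M_6^+$. Thus
\begin{equation}\label{eq3.6}
\int h(p)\otimes p\ d\nu(p)=\sum_{j\in J}\phi(e_j)\rho_j.
\end{equation}
The right-hand side has its range in $V$. Taking the trace of (\ref{eq3.6})
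against the projection onto $V^\perp$, we see that $h(p)\otimes p$ has its range
in $V$ for almost all $p$. For such a $p$, let $v$ be the $0$th column of $h(p)$
and let $w$ span the range of $p$. Then $v\otimes w\in V$ and $v_0=h(p)_{00}$.
By Lemma~\ref{lem3.2}~(i), $h(p)_{00}=0$ unless $p$ is one of the $P_z$,
$z\in\Sigma$.

Since $\phi$ was arbitrary, $F_{00}$ annihilates every function which vanishes
at these finitely many distinct points. Choose $g_z\in C(\bb P_n)^+$ with
$g_z(P_{z'})=\delta_{z,z'}$, and put $f_z=\|w_z\|^{-2}F_{00}(g_z)\in\cl M^+$.
Then $F_{00}(g)=\sum_zg(P_z)F_{00}(g_z)$ for all $g$. Comparing the $(0,0)$
entries, in $M_6$, of $X_F$ and of (\ref{eq3.5}), we obtain
\begin{equation}\label{eq3.7}
\sum_{z\in\Sigma}f_z\otimes w_zw_z^*
=\sum_{j\in J}\sum_{z\in\Sigma}\mu_j(z)\,e_j\otimes w_zw_z^*.
\end{equation}
For $R\in\cl R$, Lemma~\ref{lem3.1}~(i) and Lemma~\ref{lem3.2}~(ii) provide a
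matrix $K$ with $w_z^*Kw_z=1_R(d(q(z)))$. We slice (\ref{eq3.7}) by
$\Tr(K\,\cdot\,)$ and recall that $d(q(z))=j$ on the support of $\mu_j$. This
gives (\ref{eq3.4}), with $e'_j$ equal to the sum of those $f_z$ for which
$d(q(z))=j$.

We now construct the projection. Let $\cl N_1^+$ and $\cl M_1^+$ denote the sets
of positive contractions. Given a non-empty finite set $W\subseteq\cl N_1^+$,
apply (\ref{eq3.4}) to
\[
J=W\times\{0,1\},\qquad e_{a,0}=a/|W|,\qquad e_{a,1}=(1-a)/|W|,
\]
and put $P_W(a)=|W|e'_{a,0}$. The set $\{(a,0),(a,1)\}$ is in $\cl R$, so
$|W|e'_{a,1}=1-P_W(a)$ and $P_W(a)\in\cl M_1^+$. If $a\in W\cap\cl M$, then
$\{(a,0)\}\in\cl R$, so $P_W(a)=a$. If $a\ne b$ and $a,b,a+b\in W$, then
$\{(a,0),(b,0),(a+b,1)\}\in\cl R$, the corresponding sum being $1/|W|$, and so
\begin{equation}\label{eq3.8}
P_W(a+b)=P_W(a)+P_W(b).
\end{equation}
Extend $P_W$ by zero off $W$, and let $P\colon\cl N_1^+\to\cl M_1^+$ be a
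point-$w^*$ cluster point of the net $\{P_W\}$. Then $P$ fixes $\cl M_1^+$ and
satisfies (\ref{eq3.8}) whenever $a\ne b$ and $a+b\le1$. The restriction
$a\neq b$ can be removed, since $P(0)=0$ and, for $a\ne0$ with $2a\le1$,
\[
P(2a)=P(a/3)+P(5a/3)=P(a/3)+P(2a/3)+P(a)=2P(a).
\]
It follows that $P$ is monotone, and that $P(ra)=rP(a)$ for rational, and hence
for all, $r\in[0,1]$. So $P$ extends to an additive, positively homogeneous map
on $\cl N^+$, and then to a positive linear map $\cl N\to\cl M$ which fixes
$\cl M$.
\end{proof}

\section{The positive extension property}\label{sec4}

Theorem~\ref{thm3.3} concerns a matrix amplification, and it produces only a
positive map. For $C^*$-algebras neither point causes any loss.

\begin{thm}\label{thm4.1}
Let $\cl A\subseteq\cl B$ be $C^*$-algebras with a common unit. The following
are equivalent.
\begin{itemize}
\item[(i)] There is a weak expectation $E\colon\cl B\to\cl A^{**}$.
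\item[(ii)] For every Hilbert space $K$, each positive map $\cl A\to B(K)$ has
a positive extension to $\cl B$.
\item[(iii)] For every Hilbert space $K$, each contraction $\cl A\to B(K)$ has a
contractive extension to $\cl B$.
\item[(iv)] The pair $\cl A\subseteq\cl B$ has the PEP.
\item[(v)] For every $n$, each element of $\cl A\otimes M_n$ which is separable
in $\cl B\otimes M_n$ is separable in $\cl A\otimes M_n$.
\end{itemize}
\end{thm}

\begin{proof}
If (i) holds, then $\bar\theta E$ extends a given map $\theta$, which proves
(ii) and (iii). Clearly (ii) implies (iv), and (iv) is equivalent to (v) by
Lemma~\ref{lem2.1}. Assume (iii), and let $\theta\colon\cl A\to M_n$ be positive
and non-zero. Then $\theta=\theta(1)^{1/2}\theta_0(\cdot)\theta(1)^{1/2}$, where
$\theta_0$ is a unital positive map into the operators on the range of
$\theta(1)$. A contractive extension of $\theta_0$ is unital, hence positive,
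and (iv) follows.

It remains to show that (iv) implies (i). Put $\cl M=\cl A^{**}$ and
$\cl N=\cl B^{**}$. This pair has the PEP by Lemma~\ref{lem2.1}. Let $c$ be the
central projection of $\cl M$ for which $(1-c)\cl M$ is the finite type~I
summand. That summand is injective, so there is a conditional expectation
\[
E_1\colon\ (1-c)\cl N(1-c)\to(1-c)\cl M.
\]
If $c=0$ we are done. Otherwise $c\cl M$ is the direct sum of a type~II$_1$
algebra and a properly infinite one, either of which may be absent. Hence $c$
is a sum of six equivalent orthogonal projections of $\cl M$ (Lemmas~6.3.3
and~6.5.6 of \cite{KR}). Let $p$ be one of them. The associated matrix units
identify the inclusion $c\cl M\subseteq c\cl Nc$ with
\begin{equation}\label{eq4.1}
M_6(p\cl Mp)\subseteq M_6(p\cl Np).
\end{equation}
This pair has the PEP: given a positive map $\theta$ on $c\cl M$, extend
$x\mapsto\theta(cx)$ from $\cl M$ to $\cl N$ and restrict to $c\cl Nc$.
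Theorem~\ref{thm3.3} now gives a positive projection of $p\cl Np$ onto
$p\cl Mp$. It is unital, so it is contractive, and it is completely positive by
Tomiyama's theorem. Its amplification to (\ref{eq4.1}) is a conditional
expectation $E_2\colon c\cl Nc\to c\cl M$. Then
\begin{equation}\label{eq4.2}
E(x)=E_1\big((1-c)x(1-c)\big)+E_2(cxc),\qquad x\in\cl N,
\end{equation}
is a conditional expectation onto $\cl M$, and its restriction to $\cl B$ is a
weak expectation.
\end{proof}

\begin{cor}\label{cor4.2}
An inclusion $\cl M\subseteq\cl N$ of von Neumann algebras has the PEP if and
only if there is a conditional expectation, not necessarily normal, of $\cl N$
onto $\cl M$.
\end{cor}

\begin{proof}
A conditional expectation is a weak expectation. Conversely, a weak expectation
followed by the canonical homomorphism $\cl M^{**}\to\cl M$ is a conditional
expectation. Now apply Theorem~\ref{thm4.1}.
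\end{proof}

\begin{cor}\label{cor4.3}
Let $\alpha$ be an action of a discrete group $G$ on a unital $C^*$-algebra
$\cl C$. Then $C^*_r(G)\subseteq\cl C\rtimes_{\alpha,r}G$ has the PEP if and only
if $\cl C$ has an $\alpha$-invariant state.
\end{cor}

\begin{proof}
An invariant state $\phi$ induces the conditional expectation
$x\lambda_s\mapsto\phi(x)\lambda_s$. Conversely, the PEP gives a weak
expectation $E$, whose multiplicative domain contains each $\lambda_s$. Let
$\bar\tau$ be the normal extension of the canonical trace to $C^*_r(G)^{**}$.
For $x\in\cl C$,
\[
\bar\tau E(\alpha_s(x))=\bar\tau(\lambda_sE(x)\lambda_s^*)=\bar\tau E(x),
\]
so $\bar\tau E$ restricts to an invariant state.
\end{proof}

Tomiyama's theorem is not available for operator systems, and the PEP alone does
not give a weak expectation. For example, the symmetric matrices in $M_2$ are
the range of the positive projection $x\mapsto(x+x^t)/2$. They contain unitaries
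which generate $M_2$, so the only completely positive map on $M_2$ which fixes
them is the identity. The correct statement involves all matrix levels.

\begin{thm}\label{thm4.4}
An inclusion $\cl S\subseteq\cl T$ of operator systems admits a weak expectation
$\cl T\to\cl S^{**}$ if and only if $M_k(\cl S)\subseteq M_k(\cl T)$ has the PEP
for every $k\geq1$.
\end{thm}

\begin{proof}
The amplifications of a weak expectation are weak expectations, so the condition
is necessary. For the converse, put $\cl M=\cl S^{**}$ and $\cl N=\cl T^{**}$,
and fix $k\ge2$. Lemma~\ref{lem2.1}, applied at level $6k$, and
Theorem~\ref{thm3.3} give a positive projection $P$ of $\cl N\otimes M_k$ onto
$\cl M\otimes M_k$. After averaging over the unitary group of $M_k$, we may
assume that $P$ commutes with conjugation by each unitary $1\otimes u$. The
scalars and the matrices of trace zero are inequivalent irreducible modules for
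this group. By Schur's lemma there are therefore linear maps
$E_k,D_k\colon\cl N\to\cl M$ with
\begin{equation}\label{eq4.3}
P(x\otimes b)=E_k(x)\otimes b+k^{-1}\Tr(b)\,D_k(x)\otimes1.
\end{equation}
We have $\|P\|\le2$. Taking $b$ to be a unitary of trace zero shows that $E_k$
fixes $\cl M$ and that $\|E_k\|\le2$. Taking $b=1$ then gives $\|D_k\|\le4$.

Let $[x_{st}]\in M_m(\cl N)^+$, where $m\le k$. We place this matrix in a corner
of $M_k(\cl N)$, apply (\ref{eq4.3}), and compress to the same corner. The
result is
\begin{equation}\label{eq4.4}
[E_k(x_{st})]+k^{-1}D_k\Big(\sum_sx_{ss}\Big)\otimes1_m\ge0.
\end{equation}
The second term tends to zero in norm as $k\to\infty$. Any point-$w^*$ cluster
point of $\{E_k\}$ is thus a completely positive projection of $\cl N$ onto
$\cl M$, and we restrict it to $\cl T$.
\end{proof}

\section{Concluding remarks}\label{sec5}

The construction of the third section has a purely geometric consequence. Let
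$\Gamma\subseteq\bb R^{\cl R}$ be the cone generated by the vectors
$\gamma_j=(1_R(j))_{R\in\cl R}$, $j\in J$. The cone over any polytope whose
vertices have coordinates in $\{0,1\}$ is of this form. The separable matrices
with range in $V$ form a face of $\Sep_n(M_6)$, and the assignment
$\gamma_j\mapsto\rho_j$ of (\ref{eq3.5}) extends to a linear map of $\Gamma$ into
this face. By Lemma~\ref{lem3.2}~(i), the slices used after (\ref{eq3.7}) map the
face back into $\Gamma$, and they send $\rho_j$ to $\gamma_j$. Thus every such
cone is a linear retract of a face of the separable cone in $M_6\otimes M_n$, for
some $n$. We have made no attempt to reduce the number six, since any fixed
size would serve in Theorem~\ref{thm4.1}.

Our arguments are exact rather than quantitative. When there is no weak
expectation they give a positive map into some $M_n$ with no positive extension,
but they give no bound on $n$, and they do not show that the map can be chosen
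$k$-positive for a prescribed $k\ge2$. For the same reason,
Theorem~\ref{thm4.1}~(iii) concerns extensions which preserve the norm. We have
not determined whether a weak expectation must exist when every bounded map
$\cl A\to B(K)$ merely has a bounded extension to $\cl B$.

\end{document}
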